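\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\X}{\mathbb{X}}
\newcommand{\hX}{\widehat{\X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dgm}{\mathsf{dgm}}
\newcommand{\db}{\mathrm{d_b}}
\newcommand{\dgh}{\mathrm{d_{GH}}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sdp}{\mathrm{sdp}}

\title{Optimal rates for persistence diagrams\\ from noisy distances and sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the persistence diagram of a compact metric space when the distances between sample points are observed with noise, or only through a random graph. The only assumption on the space is a lower bound $ar^b$ on the mass of balls. We find the minimax rate up to constants, for all sample sizes, noise levels and homological degrees. At a fixed noise level it is $(\log n/n)^{1/(b+2)}$. A semidefinite program attains $n^{-1/(2b+2)}$, and low-degree polynomials cannot improve this exponent. This gap between statistics and computation disappears in doubling spaces. Any prescribed accuracy can be reached from a single graph of bounded average degree.
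\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
Persistent homology needs only a matrix of distances, so it applies to data that have no coordinates. Chazal, Glisse, Labru\`ere and Michel \cite{CGLM} gave the statistical theory for this setting. Suppose that $n$ points are drawn from a measure that gives mass at least $1\wedge ar^b$ to each ball of radius $r$ centered in its support. They showed that the diagram of the sample approaches the diagram of the support at the rate $(\log n/n)^{1/b}$, and that this is optimal up to the logarithm.

Their theorem requires exact distances. In their motivating examples, sensor networks and social networks, exact distances are not available. A signal strength is a noisy measurement, and a social tie is one random bit that is usually zero. The stability theorem does not help here, because it involves the largest error in the matrix, which does not tend to zero. Inference from noisy data is left as a future direction in \cite{CGLM}. We settle the minimax problem for noise on the distances, in the same class of general metric spaces.

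\paragraph{Contribution.}
The points $X_1,\dots,X_n$ and the space $(\X,\rho)$ are hidden. We observe $Y_{ij}=\rho(X_i,X_j)+\xi_{ij}$, where the errors are independent, centered and of size $\sigma$; see Section \ref{sec:noise}. Put $\Delta=n/\sigma^2$. For a random graph, $\Delta$ plays the role of the average degree.

\medskip\noindent{\bf Theorem (\ref{thm:minimax} in Section \ref{sec:main}):}
{\em For all $n\ge3$ and $\Delta\ge 3$, and in every homological degree, the minimax bottleneck risk over $(a,b)$-standard spaces of diameter at most one is of order
\[
\Big(\frac{\log n}{n}\Big)^{1/b}+\Big(\frac{\log\Delta}{\Delta}\Big)^{1/(b+2)} .
\]
The same holds for estimating $\X$ in Gromov--Hausdorff distance.}
\medskip

The optimal estimator searches over exponentially many subsets. We therefore also study what can be done in polynomial time. For $\sigma=1$ the results are as follows.

\begin{center}
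\begin{tabular}{|l|c|l|}
\hline
Setting & Rate & Lower bound\\
\hline
all estimators (Thm.\ \ref{thm:minimax}) & $(\log n/n)^{1/(b+2)}$ & matching\\
polynomial time (Thm.\ \ref{thm:poly}) & $n^{-1/(2b+2)}$ & same exponent, low-degree polynomials\\
same, doubling spaces (Thm.\ \ref{thm:doubling}) & $(\log n/n)^{1/(b+2)}$ & same exponent, all estimators\\
\hline
\end{tabular}
\end{center}

Theorem \ref{thm:graph} treats a sparse random graph whose connection probability is an unknown decreasing function of the distance. The diagram is then recovered up to the corresponding change of the scale axis. The error tends to zero as soon as the average degree diverges, however slowly. This includes graphs with many isolated vertices, whose positions cannot be estimated at all.

The upper bounds come from a stability theorem (Theorem \ref{thm:stab}) in which the largest error is replaced by the largest \emph{average} error over a block of the distance matrix. All the lower bounds come from one family of finite spaces.

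\paragraph{Related works.}
Noise added to the points in $\mathbb R^d$ leads to deconvolution \cite{GPVW,CGL}, which has no analogue in a general metric space. Noisy distances on Riemannian manifolds are studied in \cite{FILN,FMR}, and reconstruction of manifolds from random graphs in \cite{HJM1,HJM2}. These methods use the smooth structure, which permits faster rates than ours \cite{HJM2}. Gorski \cite{Gor} detects the first homology of a manifold from a geometric graph of bounded average degree.

The closest work is the preprint \cite{HJM3} of Huang, Jiradilok and Mossel. Under a lower bound on the mass of balls, they denoise distances efficiently to any fixed accuracy, reach higher accuracy with an inefficient algorithm, and suggest that there is a statistical--computational gap. We have not been able to compare the statements in detail, and we claim no priority for the exponent $1/(b+2)$ as an upper bound for exhaustive search. To our knowledge, the exact minimax rate, its validity at bounded degree, the exponent $1/(2b+2)$ with its lower bound, and the theorem for doubling spaces are new.

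Several tools are borrowed. Projection onto the cone of metrics is the metric nearness problem \cite{BDST}. Our removal of outliers uses the distance to a measure \cite{CCM} and resembles the decluttering of \cite{BDWW}. Grothendieck's inequality was applied to sparse networks in \cite{GV}. Our hard examples are block models with many communities, for which a computational gap was predicted in \cite{DKMZ} and second moment bounds were proved in \cite{BMNN}. The noiseless lower bound is a coupon collector argument, as in \cite{BRSW}. The low-degree bound follows the method of \cite{SW,RSWY}; see \cite{KVWX} for a related test of $K$ against $K+1$ communities. Graphon estimation has a parallel theory \cite{GLZ,LG}, but its mean squared loss does not directly control persistence diagrams.

\medskip
Section \ref{sec:back} describes the model. Section \ref{sec:main} gives the results for general metric spaces, and Section \ref{sec:two} those for doubling spaces and graphs. The proofs are in the Appendix.

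\section{Background}\label{sec:back}

\subsection{Measured metric spaces and persistence diagrams}

Fix $a,b>0$. Let $\mathcal P(a,b)$ be the class of compact metric spaces $(\X,\rho)$ of diameter at most $1$, equipped with a probability measure $\mu$ such that open balls satisfy
\[
\mu(B(x,r))\ge 1\wedge ar^b\qquad(x\in\X,\ r>0).
\]

For $L\ge1$, an \emph{$L$-metric} is a symmetric function $D\ge0$ that vanishes on the diagonal and satisfies $|D(x,z)-D(y,z)|\le L\,D(x,y)$. The $1$-metrics are the pseudometrics. Larger values of $L$ are needed only in Section \ref{sec:graph}.

A correspondence between two spaces is a relation that projects onto both. Its distortion is the supremum of $|D(x,y)-D'(x',y')|$ over related pairs $(x,x')$ and $(y,y')$. The Gromov--Hausdorff distance $\dgh$ is half the infimum of the distortions.

The Vietoris--Rips complex at scale $\alpha$ consists of the finite sets of diameter at most $\alpha$. Fix a degree $q\ge0$, and let $\dgm(\X)$ be the persistence diagram of this filtration in degree $q$, with coefficients in a field. The bottleneck distance satisfies \cite{CSO}
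\begin{equation}\label{eq:cso}
\db(\dgm(\X),\dgm(\X'))\le 2\,\dgh(\X,\X')
\end{equation}
for compact metric spaces. The proof builds an interleaving from a correspondence, and uses the triangle inequality only to show that the diagrams exist. Thus \eqref{eq:cso} also covers finite $L$-metric spaces and increasing bi-Lipschitz functions of compact metrics.

\subsection{Noisy distances}\label{sec:noise}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $\mu$, and let $D(i,j)=\rho(X_i,X_j)$. We observe only the symmetric matrix $Y=D+\xi$, whose diagonal is zero. The noise has \emph{level $\sigma$} if, given the sample, the variables $(\xi_{ij})_{i<j}$ are independent and
\begin{equation}\label{eq:noise}
\E\big[e^{t\xi_{ij}}\mid X_1,\dots,X_n\big]\le e^{\sigma^2t^2/2}\qquad\text{for } |t|\le\sigma^{-2}.
\end{equation}
Their laws are unknown and may depend on the sample.

Gaussian and bounded centered errors satisfy \eqref{eq:noise}. Sparse observations do too, because a Bernoulli variable $G$ of mean $p$ satisfies
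\begin{equation}\label{eq:ber}
\log\E e^{t(G-p)}\le p(e^t-1-t)\le pt^2\qquad(|t|\le1).
\end{equation}
For example, let $G_{ij}$ indicate an edge that is present with probability $s(1-D(i,j))/2$. Then $Y_{ij}=1-2G_{ij}/s$ has noise of level $\sigma=2/\sqrt s$.

We always assume $n\ge3$ and $\Delta:=n/\sigma^2\ge3$. If $\sigma=0$, the terms involving $\Delta$ in the rates are zero. Unless stated otherwise, constants $c,C>0$ depend only on $a,b,q$. Estimators may depend on $a,b,\sigma$. Suprema over a class of spaces also run over all noises of level $\sigma$.

\section{Persistence diagram estimation from noisy distances}\label{sec:main}

\subsection{From block averages to persistence diagrams}

For an $n\times n$ matrix $M$ and nonempty sets $A,B\subset[n]$, let $M(A,B)$ be the average of $M$ over $A\times B$. We identify $i$ with $\{i\}$. For $1\le m\le n$, put
\[
\|M\|_m=\max_{|A|=|B|=m}|M(A,B)| .
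\]

Let $D$ be an $L$-metric on $[n]$. Let $N_i$ be a set of size $m$ minimizing $D(i,N_i)$, that is, a set of $m$ nearest neighbors of $i$. Define
\[
f(i)=D(i,N_i),\qquad r_m(D)=\max_i f(i).
\]
For each $i$, let $\pi(i)$ minimize $j\mapsto D(i,j)+4L^2f(j)$. The \emph{core} $\operatorname{Core}_m(D)$ is the set $\pi([n])$, equipped with $D$. Ties are broken arbitrarily.

\begin{theorem}\label{thm:stab}
For any two $L$-metrics $D,D'$ on $[n]$ and any $m$,
\[
\dgh\big(\operatorname{Core}_m(D'),\,([n],D)\big)\le C_L\big(r_m(D)+\|D-D'\|_m\big),
\]
where $C_L$ depends only on $L$.
\end{theorem}

No density assumption is made on $D'$. This is what allows us to choose $D'$ by convex optimization.

\subsection{Convergence of persistence diagrams}

Let $\widehat D$ minimize $\|Y-D'\|_m$ over the pseudometrics $D'$ on $[n]$ bounded by $1$. Our first estimator is $\hX_m=\operatorname{Core}_m(\widehat D)$.

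The second estimator, $\hX_m^{\sdp}$, is defined in the same way from the norm
\[
\|M\|_m^{\sdp}=\frac1{m^2}\max\Big\{\sum_{i,j}M_{ij}\langle u_i,v_j\rangle\ :\ |u_i|,|v_j|\le1,\ \ \sum_i|u_i|^2\le m,\ \ \sum_j|v_j|^2\le m\Big\},
\]
where $u_i,v_j\in\mathbb R^{2n}$. Taking $u_i=\one_A(i)e_1$ and $v_j=\pm\one_B(j)e_1$ shows that $\|M\|_m\le\|M\|_m^{\sdp}$. This norm is the value of a semidefinite program, and the pseudometrics bounded by $1$ form a polytope with $O(n^3)$ facets. The minimization can therefore be done in polynomial time, up to any inverse polynomial tolerance \cite{GLS}. The tolerance only adds a term of its own order to the error, and we omit it.

In either norm, $\widehat D-D$ is at most twice as large as $\xi$. Theorem \ref{thm:stab} gives
\begin{equation}\label{eq:oracle}
\dgh\big(\hX_m,([n],D)\big)\le C\big(r_m(D)+\|\xi\|_m\big),\qquad
\dgh\big(\hX^{\sdp}_m,([n],D)\big)\le C\big(r_m(D)+\|\xi\|^{\sdp}_m\big).
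\end{equation}

\begin{lemma}\label{lem:noise}
Conditionally on the sample, for $0<\eta\le1$,
\[
\P(\|\xi\|_m>\eta)\le2\Big(\frac{en}{m}\Big)^{2m}e^{-m^2\eta^2/(4\sigma^2)},\qquad
\P(\|\xi\|^{\sdp}_m>\eta)\le2\cdot81^n\,e^{-m^2\eta^2/(64\sigma^2)}.
\]
\end{lemma}

The two noise terms in \eqref{eq:oracle} are thus of order $\sigma\sqrt{\log(en/m)/m}$ and $\sigma\sqrt n/m$. In a standard space, $r_m(D)$ is at most of order $(m/n)^{1/b}$ once $m\ge C\log n$. Balancing these terms gives the two rates below.

\subsection{Optimal rate of convergence}

\begin{theorem}\label{thm:minimax}
Let $\e_n=(\log n/n)^{1/b}+(\log\Delta/\Delta)^{1/(b+2)}$. Then
\[
c\,\e_n\le\inf_{\widehat{\dgm}}\ \sup_{\mathcal P(a,b)}\E\big[\db(\widehat{\dgm},\dgm(\X))\big]\le C\e_n .
\]
The same bounds hold for the estimation of $\X$ in $\dgh$. The upper bounds are attained by $\hX_m$ and its diagram for a suitable $m$, and the error is at most $C\e_n$ with probability at least $1-Cn^{-1/b}$.
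\end{theorem}

For $\sigma=0$ the upper bound is the one in \cite{CGLM}. That rate remains valid as long as $\sigma\le C(\log n/n)^{1/b}$.

\subsection{Rate of convergence in polynomial time}

\begin{theorem}\label{thm:poly}
\begin{enumerate}
\item There is an estimator $\hX$, computable in polynomial time, such that
\[
\sup_{\mathcal P(a,b)}\E\big[\dgh(\hX,\X)\big]\le C\Big(\frac{\log n}{n}\Big)^{1/b}+C\min\Big\{\sigma\sqrt{\log n},\ \Delta^{-1/(2b+2)}\Big\}.
\]
Its diagram satisfies the same bound in bottleneck distance.
\item Let $\sigma>0$ and let $\ell\ge1$ be an integer. There are two spaces $\X_0,\X_1\in\mathcal P(a,b)$, with noises of level $\sigma$, such that
\[
\db(\dgm(\X_0),\dgm(\X_1))\ge c\,\ell^{-3}\min\big\{\sigma,\ \Delta^{-1/(2b+2)}\big\}
\]
and such that every real polynomial $F$ of degree at most $\ell$ satisfies
\[
\big|\E_1F(Y)-\E_0F(Y)\big|\le\ell^{-3}\sqrt{\operatorname{Var}_0F(Y)}.
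\]
\end{enumerate}
\end{theorem}

Part 2 is unconditional. It shows that polynomials of degree $n^{o(1)}$ cannot separate two spaces whose diagrams differ by the noise term of part 1, up to a factor $n^{o(1)}$. Such bounds are the usual evidence of hardness in planted problems \cite{SW,RSWY}. They are not lower bounds for all polynomial-time algorithms, and we do not claim one.

\section{Persistence diagram estimation in two particular frameworks}\label{sec:two}

\subsection{Doubling spaces}

The hard spaces in Theorem \ref{thm:poly} contain many points at comparable mutual distances. This feature is necessary. Let $\mathcal P(a,b,\Lambda)$ consist of the spaces in $\mathcal P(a,b)$ in which every ball is covered by $\Lambda$ balls of half the radius. Subsets of finite-dimensional normed spaces and of compact Riemannian manifolds have this doubling property.

\begin{theorem}\label{thm:doubling}
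There is a polynomial-time estimator whose risk over $\mathcal P(a,b,\Lambda)$, in $\dgh$ and in $\db$, is at most
\[
C\Big[\Big(\frac{\log n}{n}\Big)^{1/b}+\Big(\frac{\log n}{\Delta}\Big)^{1/(b+2)}\Big].
\]
Here the estimator and $C$ also depend on $\Lambda$. If $\Lambda$ exceeds a constant depending on $q$, every estimator has maximal risk at least $c\,(n^{-1/b}+\Delta^{-1/(b+2)})$ on this class, for both losses.
\end{theorem}

\subsection{Sparse graphs with an unknown connection function}\label{sec:graph}

Suppose that we observe only a graph on $[n]$. Given the sample, its edges are independent, and $ij$ is present with probability $s\,p(\rho(X_i,X_j))$. The sparsity $s\in(0,1]$ is known. The function $p:[0,1]\to[0,1]$ is unknown and satisfies, for a given $\kappa\ge2$,
\[
\kappa^{-1}(t'-t)\le p(t)-p(t')\le\kappa(t'-t)\qquad(t\le t').
\]
The metric is not identifiable in this model. Put $\varphi(t)=p(0)-p(t)$. The Vietoris--Rips filtrations of $\rho$ and $\varphi\circ\rho$ consist of the same complexes in the same order. Our target is $\dgm(\X,\varphi\circ\rho)$, which is obtained by applying $\varphi$ to the finite coordinates of $\dgm(\X)$.

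\begin{theorem}\label{thm:graph}
Let $ns\ge12$. The minimax bottleneck risk for $\dgm(\X,\varphi\circ\rho)$, over $\mathcal P(a,b)$ and all such $p$, is of order
\[
\Big(\frac{\log(ns)}{ns}\Big)^{1/(b+2)}.
\]
The risk $C(ns)^{-1/(2b+2)}$ is attained in polynomial time. Both upper bounds also hold with probability at least $1-Cn^{-1/b}$. The constants may depend on $\kappa$.
\end{theorem}

For instance, keep $ns$ fixed and let $n\to\infty$. With probability tending to one, a polynomial-time algorithm finds every bar of length greater than $C(ns)^{-1/(2b+2)}$.

\section{Discussion and future works}

Persistence diagrams of general metric spaces can be estimated at polynomial rates even when no individual distance measurement is accurate. The triangle inequality supplies the needed redundancy. Through Theorem \ref{thm:stab}, it turns control of averages into control of the whole space. The upper bounds of Theorems \ref{thm:minimax}, \ref{thm:poly} and \ref{thm:doubling} are in $\dgh$, so they apply to every stable invariant, including \v Cech diagrams and persistence landscapes.

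Three questions remain. Our lower bounds for the noise term use two-valued observations, which is the right choice for graphs; we have not proved them for exactly Gaussian errors. A logarithmic factor separates the two bounds of Theorem \ref{thm:doubling}. Finally, it would be valuable to derive the exponent $1/(2b+2)$ by reduction from a standard hardness assumption.

\appendix

\section{Classical tools}

\emph{Le Cam's lemma} \cite{Tsy}. If two laws $P_0,P_1$ of the data have parameters at distance $d$, then every estimator has risk at least $d\,(1-\TV(P_0,P_1))/4$ under one of them.

\smallskip\noindent\emph{Grothendieck's inequality} \cite[Theorem 3.5.1]{Ver}. For every real matrix $M$ and all unit vectors $u_i,v_j$, we have $\sum M_{ij}\langle u_i,v_j\rangle\le2\max_{x,y\in\{\pm1\}^n}x^TMy$.

\smallskip\noindent\emph{Negative association} \cite{JP}. If $(N_k)$ is multinomial and the functions $\psi_k\ge0$ are nondecreasing, then $\E\prod_k\psi_k(N_k)\le\prod_k\E\psi_k(N_k)$.

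\smallskip\noindent\emph{Chernoff bounds.} If $N$ is binomial, then $\P(N<\nu/2)\le e^{-\nu/8}$ when $\E N\ge\nu$, and $\P(N>2\nu)\le e^{-\nu/3}$ when $\E N\le\nu$.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:stab}}

Averaging the definition of an $L$-metric gives, for nonempty sets $A,B,S$,
\begin{equation}\label{eq:tri}
|D(A,S)-D(B,S)|\le L\,D(A,B),
\end{equation}
and likewise for $D'$. Put $\eta=r_m(D)+\|D-D'\|_m$. The constants in $O(\eta)$ depend only on $L$. The sets $N_x$ refer to $D$, while $N'_j$, $f'$ and $\pi'$ refer to $D'$.

Two applications of \eqref{eq:tri} give $|D(N_x,N_y)-D(x,y)|\le2Lr_m(D)$. Hence
\begin{equation}\label{eq:s1}
|D'(N_x,N_y)-D(x,y)|\le2L\eta\qquad(x,y\in[n]).
\end{equation}
Taking $y=x$, we find $j_x\in N_x$ with
\begin{equation}\label{eq:s2}
f'(j_x)\le D'(j_x,N_x)\le2L\eta .
\end{equation}

Now let $j\in[n]$ and $A=N'_j$. By \eqref{eq:tri}, $D'(A,A)\le2Lf'(j)$, so $D(A,A)\le2Lf'(j)+\eta$. Some $x\in A$ therefore has $D(x,A)\le2Lf'(j)+\eta$. It follows that $D(N_x,A)$, and then $D'(N_x,A)$, is at most $2Lf'(j)+O(\eta)$. Replacing $A$ by $j$ with \eqref{eq:tri}, and then using \eqref{eq:s2}, we get
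\begin{equation}\label{eq:s3}
D'(j,N_x)\le3Lf'(j)+O(\eta),\qquad D'(j,j_x)\le3Lf'(j)+O(\eta).
\end{equation}

Suppose that $j=\pi'(i)$ is in the core, and take $x$ as in \eqref{eq:s3}. By the definition of $\pi'$,
\[
D'(i,j)+4L^2f'(j)\le D'(i,j_x)+4L^2f'(j_x)\le D'(i,j)+3L^2f'(j)+O(\eta).
\]
Thus $f'(j)=O(\eta)$, and $D'(j,N_x)=O(\eta)$.

Conversely, let $x\in[n]$ and put $j=\pi'(j_x)$. Comparing $j$ with the candidate $j_x$ gives $D'(j_x,j)\le4L^2f'(j_x)$. By \eqref{eq:s2} and \eqref{eq:tri}, again $D'(j,N_x)=O(\eta)$.

So, for a large enough $C=C(L)$, the pairs $(j,x)$ with $j$ in the core and $D'(j,N_x)\le C\eta$ form a correspondence. For two such pairs $(j,x)$ and $(k,y)$, \eqref{eq:tri} gives $|D'(j,k)-D'(N_x,N_y)|\le2LC\eta$. By \eqref{eq:s1} the distortion is $O(\eta)$. \qed

\subsection{Proof of Lemma \ref{lem:noise}}

Let $w_{ij}\in[-1,1]$ satisfy $\sum_{i<j}w_{ij}^2\le V$. The exponential Markov inequality, with $t=\eta/\sigma^2$ in \eqref{eq:noise}, gives
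\begin{equation}\label{eq:lin}
\P\Big(\Big|\sum_{i<j}w_{ij}\xi_{ij}\Big|>V\eta\Big)\le2e^{-V\eta^2/(2\sigma^2)}\qquad(0<\eta\le1).
\end{equation}
Let $\mathcal Q=\{x\in[-1,1]^n:|x|^2\le m\}$. For $x,y\in\mathcal Q$, take $w_{ij}=(x_iy_j+x_jy_i)/2$ and $V=m^2/2$. Then
\begin{equation}\label{eq:bil}
\P(|x^T\xi y|>m^2\eta)\le2e^{-m^2\eta^2/(4\sigma^2)}.
\end{equation}
A union bound over the indicator vectors of sets of size $m$ proves the first claim.

For the second, let $u_i,v_j$ be feasible vectors. Apply Grothendieck's inequality to the matrix $(|u_i||v_j|\xi_{ij})$. The vectors $(\pm|u_i|)_i$ and $(\pm|v_j|)_j$ lie in $\mathcal Q$, so $m^2\|\xi\|_m^{\sdp}\le2S$, where $S=\max_{x,y\in\mathcal Q}x^T\xi y$.

Since $\mathcal Q$ is a symmetric convex body, comparison of volumes gives $\mathcal N\subset\mathcal Q$ with $|\mathcal N|\le9^n$ and $\mathcal Q\subset\mathcal N+\mathcal Q/4$. Then $S\le\max_{x,y\in\mathcal N}x^T\xi y+S/2$. Hence $m^2\|\xi\|_m^{\sdp}\le4\max_{x,y\in\mathcal N}x^T\xi y$. We conclude by \eqref{eq:bil}, with $\eta/4$ in place of $\eta$. \qed

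\subsection{Upper bounds in Theorems \ref{thm:minimax} and \ref{thm:poly}}\label{app:upper}

In all upper bounds we may assume $a\le1$.

\begin{lemma}\label{lem:balls}
Let $0<\e\le1$ and $\lambda=a(\e/2)^b$. With probability at least $1-2^b\lambda^{-1}e^{-n\lambda/8}$, every ball of radius $\e$ in $\X$ contains at least $n\lambda/2$ sample points.
\end{lemma}

\begin{proof}
Take a maximal set of points at mutual distances at least $\e/2$. The balls of radius $\e/4$ around them are disjoint, so there are at most $2^b/\lambda$ of them. Every ball of radius $\e$ contains the ball of radius $\e/2$ around one of these points. Apply the Chernoff bound to each of the latter balls.
\end{proof}

Let $\e$ be $C_0$ times the rate to be proved, with $C_0$ large. The losses are at most $1$, so we may assume $\e\le1$. It suffices to obtain an error $C\e$ outside an event of probability $Cn^{-1/b}$.

Put $m=\lfloor n\lambda/2\rfloor$. Since $n\e^b\ge C_0^b\log n$, we have $m\ge cn\e^b$, and the event of Lemma \ref{lem:balls} fails with probability at most $Cn^{-1/b}$. On that event, $r_m(D)\le\e$ and $\dgh(([n],D),\X)\le\e$. By \eqref{eq:oracle} and \eqref{eq:cso}, it remains to bound the relevant norm of $\xi$ by $\e$.

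\emph{Theorem \ref{thm:minimax}.} Here $m\e^2/\sigma^2\ge c\Delta\e^{b+2}\ge cC_0^{b+2}\log\Delta$, while $\log(en/m)\le C\log\Delta$. For large $C_0$, Lemma \ref{lem:noise} gives $\P(\|\xi\|_m>\e)\le2e^{-m}\le2n^{-1/b}$.

\emph{Theorem \ref{thm:poly}, part 1.} Suppose first that the minimum equals $\Delta^{-1/(2b+2)}$. Then $m^2\e^2/\sigma^2\ge cn\Delta\e^{2b+2}\ge cC_0^{2b+2}n$. For large $C_0$, Lemma \ref{lem:noise} gives $\P(\|\xi\|_m^{\sdp}>\e)\le2e^{-n}$, and we use $\hX_m^{\sdp}$.

Otherwise we use $\hX_1$, which is computed by linear programming. We have $r_1(D)=0$ and $\e\ge C_0\sigma\sqrt{\log n}$, so Lemma \ref{lem:noise} gives $\P(\|\xi\|_1>\e)\le Cn^{-1/b}$. \qed

\subsection{A family of finite spaces}\label{app:family}

Let $O=\{\pm e_1,\dots,\pm e_{q+1}\}\subset\mathbb R^{q+1}$, and put $t(z,z')=(1+\langle z,z'\rangle)/2$ for $z,z'\in O$. For $0<\e\le1/3$, let $\X_K=[K]\times\{\pm1\}\times O$, with the uniform measure and with
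\[
\rho=\e(1-u),\qquad u\big((k,\tau,z),(k',\tau',z')\big)=\one\{k=k'\}\,\tau\tau'\,t(z,z').
\]
We call $k$ the \emph{block} of a point.

\begin{lemma}\label{lem:family}
The function $\rho$ is a metric. If $4K(q+1)a(2\e)^b\le1$, then $\X_K\in\mathcal P(a,b)$. If $K\ge q+2$, then $\db(\dgm(\X_K),\dgm(\X_{K+1}))\ge\e/4$.
\end{lemma}

\begin{proof}
Distinct points are at distance $\e/2$, $\e$, $3\e/2$ or $2\e$. A violation of the triangle inequality would therefore have $\rho(x,x'')>\rho(x,x')+\rho(x',x'')$ with $\rho(x,x')=\e/2$. But then $x$ and $x'$ share $k$ and $\tau$, and $z\perp z'$. So $|\rho(x,x'')-\rho(x',x'')|\le\e|\langle z-z',z''\rangle|/2\le\e/2$, a contradiction.

Under the stated condition each point has mass at least $a(2\e)^b$, and balls of radius greater than $2\e$ have mass one. This proves the second claim.

Below scale $\e/2$ the Vietoris--Rips complex is discrete. At scales in $[\e/2,\e)$ it consists of $2K$ disjoint copies of the boundary of the cross-polytope, which is a $q$-sphere. From scale $\e$ on, it is a join of $K$ nonempty complexes, so it is $(K-2)$-connected.

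For $q\ge1$ the diagram thus consists of $2K$ copies of $(\e/2,\e)$. For $q=0$ it consists of $(0,\infty)$ and $4K-1$ copies of $(0,\e)$. In both cases every matching of finite cost sends a point of $\dgm(\X_{K+1})$ to the diagonal.
\end{proof}

Let $K(\e)$ be the largest $K$ with $4(K+1)(q+1)a(2\e)^b\le1$. For small $\e$, it is of order $\e^{-b}$. By \eqref{eq:cso}, $\dgh(\X_K,\X_{K+1})\ge\e/8$, so the lower bounds below hold for both losses.

\paragraph{The observations.}
Assume $\e\le\sigma/20$, and write $X_i=(k_i,\tau_i,z_i)$ and $u_{ij}=u(X_i,X_j)$. Given the sample, let the $G_{ij}$ be independent Bernoulli variables of mean $p_0+\theta u_{ij}$, with the following choices.
\begin{itemize}
\item If $\sigma\ge2$, put $s=4/\sigma^2$, $p_0=s(1-\e)/2$, $\theta=s\e/2$ and $Y_{ij}=1-2G_{ij}/s$. This is the graph of Section \ref{sec:noise}.
\item If $\sigma<2$, put $p_0=1/2$, $\theta=\e/(2\sigma)$ and $Y_{ij}=\e+\sigma(1-2G_{ij})$. Hoeffding's lemma gives \eqref{eq:noise}.
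\end{itemize}
In both cases $Y_{ij}$ has conditional mean $\rho(X_i,X_j)$, the noise has level $\sigma$, and
\begin{equation}\label{eq:gamma}
p_0\le\frac12,\qquad\theta\le\frac{p_0}2,\qquad\gamma:=\frac{\theta^2}{p_0(1-p_0)}\le\frac{6\e^2}{\sigma^2}\le\frac1{60}.
\end{equation}
The affine map from $G$ to $Y$ does not depend on $K$. Let $P_K$ be the law of $G$ when the space is $\X_K$.

\begin{lemma}\label{lem:tv}
There is an absolute constant $K_0$ such that $\TV(P_K,P_{K+1})\le1/2$ whenever $K\ge K_0$ and $\gamma n\le(K\log K)/10$.
\end{lemma}

\begin{proof}
Let $Q$ be the law of independent Bernoulli variables of mean $p_0$. The hypothesis also holds for $K+1$, so it suffices to prove $\TV(P_K,Q)\le1/4$. By convexity of $\TV$, we may condition on the $z_i$.

Put $\nu=(\log K)/(10\gamma)$. Then $\nu\ge n/K$ and $\nu\ge6\log K$. Let $\Omega$ be the event that each block receives at most $2\nu$ indices. We have $\P(\Omega^c)\le Ke^{-\nu/3}\le1/K$.

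Let $\mathcal L$ be the density of $\P(\{G\in\cdot\}\cap\Omega)$ with respect to $Q$. Denote by primes an independent copy of the blocks and signs. Then
\[
\E_Q\mathcal L^2=\E\Big[\one_\Omega\one_{\Omega'}\prod_{i<j}(1+\gamma u_{ij}u'_{ij})\Big].
\]
Sort the indices into $K^2$ cells according to $(k_i,k_i')$. The product $u_{ij}u'_{ij}$ vanishes between cells. Within a cell it equals $\omega_i\omega_j\,t(z_i,z_j)^2$, where the $\omega_i=\tau_i\tau'_i$ are independent uniform signs.

Call a set of edges \emph{even} if all its vertex degrees are even. After averaging over the signs, a cell with $N$ indices contributes a factor between $1$ and
\[
\psi(N)=\sum_{\alpha\subset\binom{[N]}{2},\ \alpha\text{ even}}\gamma^{|\alpha|}.
\]
The function $\psi$ is nondecreasing, and on $\Omega$ every cell has at most $2\nu$ indices. By negative association,
\[
\E_Q\mathcal L^2\le\big(\E\,\psi(N\wedge\lfloor2\nu\rfloor)\big)^{K^2},\qquad N\sim\operatorname{Bin}(n,K^{-2}),\quad\E N\le\nu/K.
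\]

An even set is an edge-disjoint union of cycles. Writing $(N)_j=N(N-1)\cdots(N-j+1)$, we get, for $\gamma N\le1/2$,
\[
\psi(N)\le\exp\Big(\sum_{j\ge3}\frac{(N)_j\gamma^j}{2j}\Big)\le1+(N)_3\gamma^3 .
\]
Moreover $\gamma^3\E(N)_3\le(\gamma\nu/K)^3\le(\log K/K)^3$.

For $j>1/(2\gamma)\ge30$, we use $\psi(N)\le e^{\gamma N^2/2}$ instead. This gives
\[
\psi(j\wedge\lfloor2\nu\rfloor)\le e^{\gamma\nu j}=K^{j/10},\qquad\P(N=j)\le\Big(\frac{e\nu}{Kj}\Big)^j\le\Big(\frac{\log K}{K}\Big)^j .
\]
For large $K$ these values of $j$ contribute at most $K^{-3}$ in total. Hence $\E_Q\mathcal L^2\le\exp(2(\log K)^3/K)$.

Since $\E_Q\mathcal L\ge1-1/K$, the quantity $\E_Q(\mathcal L-1)^2$ tends to zero uniformly as $K\to\infty$. The result follows from $2\TV(P_K,Q)\le\E_Q|\mathcal L-1|+1/K$.
\end{proof}

\subsection{Lower bound in Theorem \ref{thm:minimax}}

Put $\e'=(\log n/n)^{1/b}$ and $\e''=(\log\Delta/\Delta)^{1/(b+2)}$. We take $\e=c_0\max(\e',\e'')$ with $c_0$ small, and $K=K(\e)$. Then $K\ge\max(K_0,q+2)$. By Lemma \ref{lem:family} and Le Cam's lemma, it suffices to bound the total variation distance between the two laws of $Y$ by $1/2$.

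\subsubsection*{The case $\e'\ge\e''$}

Take $\xi=0$. For small $c_0$ we have $K\ge4n/\log n$. The matrix $Y$ is a function of the $(\tau_i,z_i)$ and of the partition of $[n]$ by blocks, which is independent of them. It is enough to compare the laws of this partition.

A given partition with $J$ classes has probability $(K)_J/K^n$ under $\X_K$. The ratio of this to its probability under $\X_{K+1}$ is $U/\E U$. Here $U=K+1-J$ is the number of empty blocks, and the expectation is under $\X_{K+1}$.

The events that two given blocks are empty are negatively correlated, so $\operatorname{Var}U\le\E U$. Also $\E U\ge Ke^{-n/K}\ge4n^{3/4}/\log n\ge1$. The total variation distance is thus at most $\frac12\sqrt{\operatorname{Var}U}/\E U\le1/2$.

\subsubsection*{The case $\e'<\e''$}

Here $\Delta^{-1/2}\ge\log\Delta/\Delta\ge n^{-(b+2)/b}$, so $\log\Delta\le C\log n$. Consequently
\[
(\e'')^2\le\frac{(\e'')^{b+2}}{(\e')^{b}}=\frac{\sigma^2\log\Delta}{\log n}\le C\sigma^2 .
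\]
For small $c_0$ we thus have $\e\le\sigma/20$, and we use the observations of Section \ref{app:family}.

Since $\e\le c_0\Delta^{-1/(2b+4)}$, we have $\log K\ge c\log\Delta$, with $c$ independent of small $c_0$. On the other hand, $\gamma n/K\le C\Delta\e^{b+2}=Cc_0^{b+2}\log\Delta$. For small $c_0$, Lemma \ref{lem:tv} applies. \qed

\subsection{Lower bound in Theorem \ref{thm:poly}}

Let $\e=c_0\ell^{-3}\min\{\sigma,\Delta^{-1/(2b+2)}\}$ with $c_0$ small, and let $K=K(\e)$. The two spaces are $\X_K$ and $\X_{K+1}$, with the observations of Section \ref{app:family}. We write $\E_0$ and $\E_1$ for the corresponding expectations. Lemma \ref{lem:family} gives the separation of the diagrams.

We may regard $F$ as a multilinear polynomial in $G$. We shall construct a random variable $g$ such that
\begin{equation}\label{eq:dual}
\E_0[Fg]=\E_1F\qquad\text{for all $F$ of degree at most }\ell.
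\end{equation}
Then $\E_0g=1$ and $\E_1F-\E_0F=\operatorname{Cov}_0(F,g)$. It will remain to prove $\operatorname{Var}_0g\le\ell^{-6}$.

\subsubsection*{Construction of $g$}

For each pair $e=ij$, write $G_e=\one\{U_e\le p_0+\theta u_e\}$, where the $U_e$ are independent and uniform on $[0,1]$. Put
\[
h_e=\frac2{p_0}\one\{U_e\le p_0/2\}-4\cdot\one\{U_e>3/4\}.
\]
By \eqref{eq:gamma}, $p_0+\theta u_e\in[p_0/2,3/4]$. Given the sample, we therefore have $\E h_e=0$, $\E h_e^2\le4/p_0$ and $\E[(G_e-p_0)h_e]=1$.

For a set of edges $\alpha$, a superscript $\alpha$ denotes the product over $e\in\alpha$, and $t_{ij}=t(z_i,z_j)$. Let $v(\alpha)$ be the number of vertices covered by $\alpha$, and $\operatorname{cc}(\alpha)$ the number of its connected components. Define
\[
M_K(\alpha)=\E\prod_{ij\in\alpha}\tau_i\tau_j\one\{k_i=k_j\}=\one\{\alpha\text{ even}\}\,K^{\operatorname{cc}(\alpha)-v(\alpha)}.
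\]
Define numbers $g_\alpha$ recursively, starting from $g_\emptyset=1$, by
\begin{equation}\label{eq:rec}
\sum_{\beta\subset\alpha}g_\beta\,M_K(\alpha\setminus\beta)=M_{K+1}(\alpha).
\end{equation}
Let $g=\sum_{|\beta|\le\ell}g_\beta\,\theta^{|\beta|}t^\beta h^\beta$. For $|\alpha|\le\ell$,
\[
\E_0\big[(G-p_0)^\alpha g\mid(z_i)\big]=\theta^{|\alpha|}t^\alpha\sum_{\beta\subset\alpha}g_\beta M_K(\alpha\setminus\beta)=\E_1\big[(G-p_0)^\alpha\mid(z_i)\big].
\]
The $z_i$ have the same law in both models, so \eqref{eq:dual} holds.

\subsubsection*{Variance of $g$}

Induction in \eqref{eq:rec} shows that $g_\alpha=0$ unless $\alpha$ is even. Both $M_K$ and $M_{K+1}$ are multiplicative over vertex-disjoint unions. By induction again, so is $g_\alpha$. We claim that
\begin{equation}\label{eq:coef}
|g_\alpha|\le|\alpha|^{|\alpha|}K^{-v(\alpha)}\qquad(\alpha\ne\emptyset).
\end{equation}

We argue by induction on $d=|\alpha|$. By multiplicativity we may assume that $\alpha$ is connected and even, so that $v=v(\alpha)$ satisfies $3\le v\le d$. First,
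\[
|M_{K+1}(\alpha)-M_K(\alpha)|=K^{1-v}-(K+1)^{1-v}\le dK^{-v}.
\]
Next, let $\emptyset\ne\beta\subsetneq\alpha$. Every component of $\alpha\setminus\beta$ shares a vertex with $\beta$. Hence $v(\beta)+v(\alpha\setminus\beta)-\operatorname{cc}(\alpha\setminus\beta)\ge v$. Now \eqref{eq:rec} gives
\[
K^v|g_\alpha|\le d+\sum_{j=1}^{d-1}\binom dj(d-1)^j=d+d^d-1-(d-1)^d\le d^d,
\]
which proves \eqref{eq:coef}.

Given the $z_i$, the products $h^\beta$ are orthogonal. For $v\le d\le\ell$, at most $n^v\ell^{2d}$ edge sets have $v$ vertices and $d$ edges. Put $A=4\gamma\ell^4$ and $B=An/K^2$. Then
\[
\operatorname{Var}_0g\le\sum_{1\le|\beta|\le\ell}(4\gamma)^{|\beta|}g_\beta^2\le\sum_{3\le v\le d\le\ell}B^vA^{d-v}.
\]
For small $c_0$, \eqref{eq:gamma} gives $A\le1/2$ and $B\le C\ell^4\Delta\e^{2b+2}\le\ell^{-2}/2$. Hence $\operatorname{Var}_0g\le4B^3\le\ell^{-6}$. \qed

\subsection{Proof of Theorem \ref{thm:doubling}}

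\subsubsection*{Upper bound}

There is an integer $H=H(\Lambda)$ such that every ball of radius $4r$ is covered by $H$ sets of diameter at most $r/100$. Let $\e$ be a power of two between $C_0$ and $2C_0$ times the stated rate, with $C_0$ large. We may assume $\e\le1/2$.

The algorithm runs through the scales $r=1,\frac12,\dots,2\e$, with $H+1$ rounds at each scale. Each round uses a fresh group of $n_r=\lfloor c_1n(\e/r)^b\rfloor$ indices. There is also an initial group of size $n_1$ and a final group of size $n_\e$. The sizes grow geometrically, so their sum is at most $n$ if $c_1$ is small. Put $m_0=c_2n\e^b$, with $c_2$ small compared with $c_1$.

We maintain a list $\mathcal A$ of sets of indices already used, each of size at least $m_0$. At first it contains only the initial group. Write $\rho(x,A)$ for the average of $\rho(x,X_j)$ over $j\in A$. The function
\[
\Gamma(x)=\min_{A\in\mathcal A}\rho(x,A)
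\]
is $1$-Lipschitz, is at most $1$, and can only decrease as the list grows.

\emph{A round at scale $r$, with group $V$.} For $i\in V$, let $A_i\in\mathcal A$ minimize $Y(i,A)$, and put
\[
R_i=\{j\in V:\ Y(j,A_i)\le2r\ \text{ and }\ Y(j,A_j)\ge r/4\}.
\]
If $|R_i|\ge Hm_0$, let $m=\lceil|R_i|/H\rceil$. Compute the pseudometric $\widehat D\le1$ on $R_i$ closest to the restriction of $Y$ in $\|\cdot\|_m^{\sdp}$. Find the pair $(j,A)$, with $j\in R_i$, $A\subset R_i$ and $|A|=m$, that minimizes $\widehat D(j,A)$; this requires only sorting. At the end of the round, add all the sets $A$ so obtained to the list. The list never has more than $n$ members, so the algorithm takes polynomial time.

\emph{A good event.} For large $C_0$, the following statements hold together with probability at least $1-Cn^{-1/b}$.
\begin{enumerate}
\item[(i)] Every ball of radius $r/100$ contains at least $Hm_0$ points of each group of scale $r$. This includes the final group, with $r=\e$.
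\item[(ii)] $|Y(j,A)-\rho(X_j,A)|\le\e/100$ whenever $j$ is in the current or final group and $A$ is in the list at that time.
\item[(iii)] In each projection, the restriction of $\xi$ to $R_i$ has norm at most $\e/200$. Hence $\|\widehat D-D\|_m\le\e/100$ on $R_i$.
\end{enumerate}
Statement (i) follows from Lemma \ref{lem:balls}, since $n\e^b\ge C_0^b\log n$. For the other two, condition on the sample and note that $m_0\e^2/\sigma^2\ge c_2C_0^{b+2}\log n$. The list depends only on entries among earlier groups. So (ii) follows from \eqref{eq:lin} and a union bound over at most $n^2$ pairs $(j,A)$. The sets $R_i$ do not depend on the entries inside $V$. So (iii) follows from Lemma \ref{lem:noise} on $R_i$, because $m^2\ge|R_i|m_0/H$.

\emph{Progress at each scale.} Work on the good event. Suppose that $\Gamma\le r$ everywhere when scale $r$ begins. We show that $\Gamma\le r/2$ when it ends. If not, some $x$ has $\Gamma(x)>r/2$ during all $H+1$ rounds. Put $\delta=r/100$ and consider one of these rounds.

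Choose $i\in V$ with $X_i\in B(x,\delta)$. By (ii), $\rho(x,A_i)\le r+3\delta$. Every $j\in V$ with $X_j\in B(x,\delta)$ has $Y(j,A_i)\le r+5\delta$ and $Y(j,A_j)\ge r/2-2\delta$, so it belongs to $R_i$. Thus $|R_i|\ge Hm_0$. Conversely, every $j\in R_i$ satisfies
\[
\rho(x,X_j)\le\rho(x,A_i)+\rho(X_j,A_i)<4r,\qquad\Gamma(X_j)\ge r/4-\delta=24\delta.
\]

By the choice of $H$, some $S\subset R_i$ of size $m$ has diameter at most $\delta$. By (iii), $\widehat D(S,S)\le2\delta$. The selected pair $(j,A)$ therefore has $\widehat D(j,A)\le2\delta$. Hence $\widehat D(A,A)\le4\delta$ and $D(A,A)\le5\delta$. So some sample point $y$ indexed by $A$ has $\rho(y,A)\le5\delta$.

Each round thus produces a point $y\in B(x,4r)$ at which $\Gamma$ drops from at least $24\delta$ to at most $5\delta$. Since $\Gamma$ is $1$-Lipschitz, these $H+1$ points are at mutual distances at least $19\delta$. This contradicts the choice of $H$.

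\emph{Output.} After the last scale, $\Gamma\le\e$. On the final group, define the pseudometric
\[
\widetilde D(i,j)=1\wedge\max_{A\in\mathcal A}|Y(i,A)-Y(j,A)|.
\]
By (ii), $\widetilde D(i,j)\le D(i,j)+\e$. Choosing $A$ with $\rho(X_i,A)\le\e$ gives $\widetilde D(i,j)\ge D(i,j)-3\e$. By (i) the final group is $\e$-dense in $\X$. The Gromov--Hausdorff error is therefore at most $C\e$.

\subsubsection*{Lower bound}

Fix $K=\max(K_0,q+2)$, and let $\e=c_0\max(n^{-1/b},\Delta^{-1/(b+2)})$ with $c_0$ small. Add to each of $\X_K$ and $\X_{K+1}$ a point $x_0$ at distance $\e$ from all the others. Give it mass $1-\lambda$, where $\lambda=4(K+1)(q+1)a(2\e)^b\le1/2$, and spread the remaining mass uniformly.

Both spaces are in $\mathcal P(a,b)$, and their cardinalities are bounded in terms of $q$. The point $x_0$ is isolated before scale $\e$ and is a cone point afterwards. The diagrams are therefore still at distance at least $\e/4$. Let $I=\{i:X_i\ne x_0\}$, which has the same law in both models.

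If $n^{-1/b}\ge\Delta^{-1/(b+2)}$, take $\xi=0$. The total variation distance is at most $\P(I\ne\emptyset)\le n\lambda\le1/2$.

Otherwise $\Delta^{-2/(b+2)}\le n/\Delta=\sigma^2$, so $\e\le\sigma/20$. Use the observations of Section \ref{app:family}, with $u=1-\rho/\e$. Given $I$, only the entries inside $I$ have different laws in the two models, and they are independent of the other entries. With probability at least $7/8$ we have $|I|\le8n\lambda$, and then $\gamma|I|\le C\Delta\e^{b+2}=Cc_0^{b+2}$. For small $c_0$, Lemma \ref{lem:tv} applies with sample size $|I|$. The total variation distance is thus at most $5/8$. In both cases Le Cam's lemma concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:graph}}

\subsubsection*{Upper bounds}

Let $L=\kappa^2$ and $w=p(0)$. The matrix $D(i,j)=\varphi(\rho(X_i,X_j))$ is an $L$-metric bounded by $1$. Let $G$ be the adjacency matrix, $Y=-G/s$, and $J$ the all-ones matrix. Then $Y=D-wJ+w\,\mathrm{Id}+\xi$, where $\xi$ satisfies \eqref{eq:noise} with $\sigma^2=4/s$, by \eqref{eq:ber}.

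Let $\|\cdot\|$ be either $\|\cdot\|_m$ or $\|\cdot\|_m^{\sdp}$. Choose $(\widehat D,\widehat w)$ to minimize the convex function
\[
\|Y-D'+w'J\|+w'/2
\]
over $L$-metrics $D'\le1$ and $w'\in[0,1]$. The constraints are linear. Put $\eta_0=\|Y-D+wJ\|\le\|\xi\|+1/m$ and $\widehat\eta=\|Y-\widehat D+\widehat wJ\|$.

Minimality gives $\widehat\eta\le\eta_0+(w-\widehat w)/2$. Averaging over $N_1\times N_1$, and using $\widehat D\ge0$ and $D(N_1,N_1)\le2Lr_m(D)$, gives $w-\widehat w\le\widehat\eta+\eta_0+2Lr_m(D)$. Together these yield
\[
\widehat\eta\le3\eta_0+2Lr_m(D),\qquad|w-\widehat w|\le4\eta_0+4Lr_m(D).
\]
Hence $\|\widehat D-D\|_m\le8\eta_0+6Lr_m(D)$. By Theorem \ref{thm:stab}, the core of $\widehat D$ is within $C(r_m(D)+\|\xi\|+1/m)$ of $([n],D)$.

Now choose $\e$ and $m$ as in Section \ref{app:upper}, with $\Delta=ns/4$. Since $\varphi$ is $\kappa$-Lipschitz, the same argument gives an error $C(\e+1/m)$. We have $1/m\le C\e$, because $\sigma\ge2$ and $m\e^2/\sigma^2\ge c$ for both choices. Finally, $\Delta\le n$, so the term $(\log n/n)^{1/b}$ is dominated by either of the stated rates.

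\subsubsection*{Lower bound}

Take $p(t)=(1-t)/2$, so that $\varphi(t)=t/2$, and put $\sigma^2=4/s$. Since $3\le\Delta\le n$, we are in the case $\e'<\e''$ of the lower bound of Theorem \ref{thm:minimax}. The observations used there are exactly this random graph. \qed

\end{document}
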